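\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Chr}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dashto}{\dashrightarrow}
\renewcommand{\labelenumi}{(\Alph{enumi})}

\begin{document}
\title[Accessory Irrationalities \& One-Parameter Equations]{Accessory Irrationalities of Least Degree and Equations with One Parameter}
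\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least degree of a field extension over which the generic torsor of a finite group has essential dimension at most one. We compute it for every finite abelian group over every field of characteristic prime to the order of the group. This answers two questions of Shukla. In characteristic zero we show that the least degree is $24$ for the general sextic and $120$ for the general septic, so that the classical reduction to a trinomial is optimal for both equations. The proofs rest on a formula for the least degree in terms of linearized line bundles on curves.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field, $G$ a nontrivial finite group and $V$ a faithful finite-dimensional representation of $G$ over $k$. We write $K=k(V)^G$ and call $\tau\colon \spec k(V)\to \spec K$ the \emph{generic $G$-torsor}. For $n$ prime to the characteristic, $\zeta_n\in\bar k$ denotes a primitive $n$-th root of unity.

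A $G$-torsor over a field $F\supseteq k$ has \emph{essential dimension at most one}, in the sense of Buhler and Reichstein \cite{BR}, if it is obtained by scalar extension from a subfield of transcendence degree at most one over $k$. For the symmetric group this means that the corresponding equation can be transformed into an equation with one parameter. The generic torsor seldom has this property, but it acquires it over suitable finite extensions of $K$. Classically the extensions inside $k(V)$ are called \emph{natural irrationalities}, and the others \emph{accessory irrationalities}.

\begin{defn}
We denote by $\kappa_k(G)$ the least degree of a field extension $F/K$ such that $\tau_F$ has essential dimension at most one over $k$.
\end{defn}

The theorem of Kronecker and Klein on the quintic says that $\kappa_{\mathbb C}(A_5)=2$, see \cite{KlIko}. Farb and Wolfson \cite{FW} took up the problem for other groups. They proved lower bounds for several simple groups, for example $\kappa_{\mathbb C}(A_7)>6$. Shukla \cite{Sh} studies the invariant over arbitrary fields, under the name $d_1$. For a cyclic group of prime order $p$ he leaves two questions open \cite[section 10]{Sh}. The first is whether $\kappa_k(\ZZZ/p\ZZZ)=m$ in characteristic zero when $m=[k(\zeta_p):k]$ is odd and at least $3$, see \cite[Question 8.6]{Sh}. The second is whether his result in characteristic zero, \cite[Theorem 8.2]{Sh}, remains true in positive characteristic different from $p$.

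\medskip
In section \ref{sec:curves} we express $\kappa_k(G)$ through curves. Theorem \ref{th:formula} states that it is the minimum of $[G:H]\deg L$, where $H\subseteq G$ acts faithfully on a curve and $L$ is an $H$-linearized line bundle of positive degree without base points. The idea of extracting a linear system on the curve from the accessory irrationality, and of comparing its degree with the genus, is due to Farb and Wolfson. Keeping the linearization is what turns it into an exact formula.

Section \ref{sec:abelian} treats abelian groups. If $G$ is abelian and its exponent $N$ is not divisible by $\Chr k$, then Theorem \ref{th:abelian} gives
$$\kappa_k(G)=\frac{|G|}{N}\cdot
\begin{cases}
[k(\zeta_N+\zeta_N^{-1}):k] & \text{if $N$ is odd},\\
[k(\zeta_N):k] & \text{if $N$ is even}.
\end{cases}$$
In particular both of Shukla's questions have a positive answer.

Section \ref{sec:septic} is about the general equations of degree six and seven. By the method of Tschirnhaus, an extension of degree at most $(n-2)!$ brings the general polynomial of degree $n$ to the form $x^n+ax+b$, which has one parameter after scaling. Theorem \ref{th:septic} shows that for $n=6,7$ no extension of smaller degree gives a one-parameter form of any kind:
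$$\kappa_k(S_6)=24,\qquad \kappa_k(S_7)=120\qquad(\Chr k=0).$$
Over an algebraically closed field of characteristic zero we also find $\kappa_k(A_6)=12$ and $\kappa_k(A_7)=60$. We do not determine $\kappa_k(S_n)$ for $n\geq 8$.

In section \ref{sec:further} we add the value $20$ for $\PSL_2(\FFF_{11})$, and a family of groups of odd order for which accessory irrationalities are cheaper than natural ones.

\section{Curves with linearized line bundles}
\label{sec:curves}
\subsection{A formula for the least degree}
The curves in this subsection need not be geometrically connected. Degrees are taken over $k$, so that a closed point $x$ has degree $[k(x):k]$.

\begin{defn}
A \emph{polarized curve for $G$} is a triple $(H,C,L)$, where $H$ is a subgroup of $G$, $C$ is a connected regular projective curve over $k$ on which $H$ acts faithfully by $k$-automorphisms, and $L$ is an $H$-linearized line bundle on $C$ which has positive degree and is generated by its global sections. The \emph{weight} of the triple is $[G:H]\deg L$.
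\end{defn}

\begin{theorem}
\label{th:formula}
The number $\kappa_k(G)$ is the least weight of a polarized curve for $G$. In particular it does not depend on $V$.
\end{theorem}

\begin{proof}
``$\leq$'': This is the usual twisting argument, cf.~\cite{DR}. Let $(H,C,L)$ be a polarized curve and put $K_H:=k(V)^H$. Consider the $K_H$-vector space
$$M:=\big(H^0(C,L)\otimes_k k(V)\big)^H$$
of $H$-equivariant rational maps $\AAA(V)\dashto H^0(C,L)$. By Galois descent it spans $H^0(C,L)\otimes_k k(V)$ over $k(V)$. Choose a dense $H$-stable open subset $U\subseteq C$ such that $U\to U/H$ is an $H$-torsor. Each of the finitely many points $x\in C\setminus U$ gives a single point of the integral curve $C_{k(V)}$. The elements of $M$ vanishing there form a proper subspace, because $L$ is generated by its sections. As $K_H$ is infinite, some non-zero $s\in M$ vanishes at none of these points.

The zero scheme $Z\subset U_{k(V)}$ of $s$ is $H$-stable and finite of degree $\deg L$ over $k(V)$. It descends to a finite scheme of the same degree over $K_H$. Let $F$ be the residue field of a point of this scheme. Then $[F:K]\leq [G:H]\deg L$, and we have $H$-equivariant morphisms
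$$T:=\spec\big(k(V)\otimes_{K_H}F\big)\to Z\to U.$$
Hence the $H$-torsor $T$ is the pull-back of $U\to U/H$ along an $F$-point of the curve $U/H$. It is therefore defined over the residue field of a point of $U/H$, which has transcendence degree at most one. The same holds for $\tau_F$, which is induced from $T$.

``$\geq$'': Let $F/K$ be finite, and let $\tau_F$ come from a torsor $\tau_0$ over a subfield $F_0\subseteq F$ of transcendence degree at most one. After enlarging $F_0$ we may assume that it has transcendence degree one and is algebraically closed in $F$. It is finitely generated over $k$, since $F$ is.

Let $\spec E$ be a connected component of $\tau_0$ and $H\subseteq G$ its stabilizer. Then $E/F_0$ is Galois with group $H$. Since $F_0$ is algebraically closed in $F$, the algebra $F':=E\otimes_{F_0}F$ is a field. It is a direct factor of $k(V)\otimes_KF$, and the projection gives an $H$-equivariant embedding $k(V)\hookrightarrow F'$. From $[F':F]=|H|$ and $[k(V):K]=|G|$ we get
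$$[F:K]=[G:H]\cdot[F':k(V)].$$

Let $C$ be the regular projective curve with function field $E$. The homomorphism $E\otimes_kk(V)\to F'$ is equivariant for the diagonal action of $H$. So it defines an $H$-stable point $z$ of $C\times\AAA(V)$ which lies over the generic points of both factors. The residue field of $z$ is contained in $F'$. Thus $z$ is a closed point of $C_{k(V)}$ of some degree $d\leq[F':k(V)]$, and its closure $Z$ is an $H$-stable prime divisor on the regular scheme $C\times\AAA(V)$.

The line bundle $\OO(Z)$ is canonically $H$-linearized. Since $H$ fixes the origin of $V$, the restriction $L$ of $\OO(Z)$ to $C\times\{0\}$ is $H$-linearized too. Every line bundle on $C\times\AAA(V)$ is a pull-back from $C$ by \cite[II, Proposition 6.6]{Ha}, so $\OO(Z)$ is isomorphic to the pull-back of $L$. Restriction to $C_{k(V)}$ shows that $\deg L=d$. Moreover $Z$ is the zero scheme of a section $\sum_i s_i\otimes f_i$ with $s_i\in H^0(C,L)$ and $f_i\in k[V]$. If all $s_i$ vanished at a closed point $x\in C$, then $Z$ would contain the divisor $\{x\}\times\AAA(V)$. This is impossible, because $Z$ is irreducible and dominates $C$. Hence $(H,C,L)$ is a polarized curve of weight $[G:H]d\leq[F:K]$.
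\end{proof}

\begin{rem}
\label{rem:ext}
If $k'/k$ is algebraic then $\kappa_{k'}(G)\leq\kappa_k(G)$. Indeed one may replace $F$ and $F_0$ by their composita with $k'$.
\end{rem}

\subsection{Subrepresentations and degrees}
In this subsection $k$ is algebraically closed and $(H,C,L)$ is a polarized curve. Let $W\subseteq H^0(C,L)$ be an $H$-stable subspace of dimension at least two. We write $C_W$ for the image of the morphism $C\to\PPP(W^\ast)$ defined by $W$, and $Z_W\subseteq H$ for the subgroup of elements which act on $W$ by scalars. The curve $C_W$ is irreducible and lies in no hyperplane.

\begin{lem}
\label{le:image}
Let $r=\dim W\geq2$.
\begin{enumerate}
\item The group $H/Z_W$ acts faithfully on $C_W$, and $\deg L\geq|Z_W|\deg C_W$.
\item We have $\deg C_W\geq r-1$, and equality implies $C_W\simeq\PPP^1$.
\item If a one-dimensional character of a subgroup $B\subseteq H$ occurs at least twice in $H^0(C,L)$ as a subrepresentation, then $\deg L\geq|B|$.
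\end{enumerate}
\end{lem}

\begin{proof}
(A) If $h\in H$ acts trivially on $C_W$, then $C_W$ lies in the union of the projectivized eigenspaces of $h$. Being irreducible it lies in one of them, so $h\in Z_W$. The morphism $C\to C_W$ factors through $C/Z_W$ and hence has degree at least $|Z_W|$. The pull-back of $\OO(1)$ is $L$ minus the base divisor of $W$, which gives the inequality.

(B) This is the classical characterization of rational normal curves.

(C) Apply (A) to the group $B$ and a two-dimensional subspace of the eigenspace.
\end{proof}

The following divisibility is well known, cf.~\cite{Do}.

\begin{lem}
\label{le:div}
Let $e$ be the least common multiple of the orders of the stabilizers in $H$ of the closed points of $C$. Then $\deg L$ is a multiple of $|H|/e$.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90 the bundle $L$ has a non-zero $H$-invariant rational section. Its divisor is an integral combination of orbits, and the length of every orbit is a multiple of $|H|/e$.
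\end{proof}

\section{Abelian groups over arbitrary fields}
\label{sec:abelian}
For $n$ not divisible by $\Chr k$ put
$$\theta_n:=\begin{cases}\zeta_n+\zeta_n^{-1}&\text{if $n$ is odd},\\ \zeta_n&\text{if $n$ is even},\end{cases}
\qquad c_k(n):=[k(\theta_n):k].$$
The field $k(\theta_n)$ does not depend on the choice of $\zeta_n$.

\begin{theorem}
\label{th:abelian}
Let $G$ be an abelian group whose exponent $N$ is not divisible by $\Chr k$. Then
$$\kappa_k(G)=|G|\cdot\frac{c_k(N)}{N}.$$
\end{theorem}

\begin{cor}
\label{cor:prime}
Let $p\neq\Chr k$ be a prime and $m=[k(\zeta_p):k]$. Then $\kappa_k(\ZZZ/p\ZZZ)$ equals $m$ if $m$ is odd and $m/2$ if $m$ is even.
\end{cor}

\begin{proof}
For $p=2$ we have $m=c_k(2)=1$. For odd $p$ the group $\Gal(k(\zeta_p)/k)$ is the subgroup of order $m$ of the cyclic group $(\ZZZ/p\ZZZ)^\ast$. It contains $-1$ if and only if $m$ is even.
\end{proof}

\begin{rem}
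For odd $m$ and $\Chr k=0$ the corollary answers \cite[Question 8.6]{Sh}. The value is the same function of $m$ in every characteristic different from $p$, which answers the second question. As noted in \cite[section 10]{Sh}, the upper bound was already known in positive characteristic.
\end{rem}

The proof of the theorem uses one numerical observation.

\begin{lem}
\label{le:mono}
Let $n$ divide $N$ and let $k'/k$ be a finite extension. Then
$$\frac{c_k(N)}{N}\leq[k':k]\cdot\frac{c_{k'}(n)}{n}.$$
\end{lem}

\begin{proof}
Since $c_k(n)\leq[k':k]c_{k'}(n)$ we may assume $k'=k$. By induction we may assume that $\ell:=N/n$ is prime. We have to show that $\theta_N$ has degree at most $\ell$ over $k(\theta_n)$. Choose $\zeta_n=\zeta_N^\ell$. If $n$ is even then $\theta_N^\ell=\theta_n$. If $N$ is odd then $P(\theta_N)=\theta_n$, where $P$ is the monic polynomial of degree $\ell$ with $P(x+x^{-1})=x^\ell+x^{-\ell}$. In the remaining case $n$ is odd and $\ell=2$. Then $k(\theta_N)=k(\zeta_n)$, which has degree at most two over $k(\theta_n)$.
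\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abelian}]
``$\leq$'': Let $H\subseteq G$ be cyclic of order $N$. Let a generator of $H$ act on $k(\theta_N)^2$ by
$$\begin{pmatrix}\theta_N&0\\0&1\end{pmatrix}\ \text{ if $N$ is even},\qquad
\begin{pmatrix}0&-1\\1&\theta_N\end{pmatrix}\ \text{ if $N$ is odd}.$$
The second matrix has eigenvalues $\zeta_N^{\pm1}$. In both cases the matrix has order $N$ in $\GL_2$ and in $\PGL_2$. So the projective line over $k(\theta_N)$ with the bundle $\OO(1)$ is a polarized curve. Its weight over $k$ is $[G:H]c_k(N)$, and Theorem \ref{th:formula} applies.

``$\geq$'': Passing to the perfect closure of $k$ does not change $c_k(N)$. By Remark \ref{rem:ext} we may therefore assume that $k$ is perfect. Put $\Gamma:=\Gal(\bar k/k)$ and let $(H,C,L)$ be a polarized curve for $G$.

The group $H\times\Gamma$ acts on the smooth curve $C_{\bar k}$ and on $L_{\bar k}$, and $\Gamma$ permutes the components of $C_{\bar k}$ transitively. Let $X$ be a component, $L_X$ the restriction of $L_{\bar k}$ to $X$, and $\Delta\subseteq H\times\Gamma$ the stabilizer of $X$. Put $B:=\Delta\cap H$ and write the image of $\Delta$ in $\Gamma$ as $\Gal(\bar k/k')$. The number of components is $[H\times\Gamma:\Delta]=[H:B][k':k]$. Hence the weight of $(H,C,L)$ is
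$$[G:B]\cdot[k':k]\cdot\deg L_X.$$
By Theorem \ref{th:formula} and Lemma \ref{le:mono} it suffices to find a divisor $n$ of $N$ such that
\begin{equation}
\label{eq:goal}
\deg L_X\geq|B|\cdot\frac{c_{k'}(n)}{n}.
\end{equation}

An element of $B$ which acts trivially on $X$ acts trivially on all components, since it commutes with $\Gamma$. So $(B,X,L_X)$ is a polarized curve over $\bar k$. The group $\Delta$ acts semilinearly on $H^0(X,L_X)$, and it centralizes $B$ because $H$ is abelian. It therefore permutes the eigenspaces of $B$ according to the action of $\Gal(\bar k/k')$ on the characters of $B$.

If some eigenspace has dimension at least two, then Lemma \ref{le:image}(C) gives \eqref{eq:goal} with $n=1$. Assume from now on that all eigenspaces have dimension at most one. Choose a character $\chi$ of $B$ which occurs in $H^0(X,L_X)$, and let $q$ be its order. It has $r:=[k'(\zeta_q):k']$ conjugates over $k'$. The sum $W$ of the corresponding eigenspaces is $\Delta$-stable and has dimension $r$. We distinguish three cases.

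\emph{Case 1: $r=1$.} The zero divisor $D$ of a generator of $W$ is $\Delta$-stable. Let $x$ be a point of $D$, and let $n$ be the order of its stabilizer $B_x$. Since $n$ is prime to the characteristic, $B_x$ acts on the cotangent line at $x$ by a faithful character $\psi$. In particular $B_x$ is cyclic and $n$ divides $N$. All points of $\Delta x$ have the stabilizer $B_x$, and every conjugate of $\psi$ over $k'$ occurs at one of them. On the other hand this character is constant along each $B$-orbit. Thus $D$ contains at least $[k'(\zeta_n):k']\geq c_{k'}(n)$ orbits of length $|B|/n$. This proves \eqref{eq:goal}.

\emph{Case 2: $r\geq2$ and $\deg X_W\geq r$.} The group $Z_W$ contains $\ker\chi$, which has order $|B|/q$. By Lemma \ref{le:image}(A) we have $\deg L_X\geq r|B|/q$. Since $r\geq c_{k'}(q)$ we obtain \eqref{eq:goal} with $n=q$.

\emph{Case 3: $r\geq2$ and $\deg X_W<r$.} Then $X_W\simeq\PPP^1$ by Lemma \ref{le:image}(B). The group $B/Z_W$ is a nontrivial quotient of the cyclic group $B/\ker\chi$, so it has exactly two fixed points on $X_W$. On $\PPP(W^\ast)$ it has exactly $r$ fixed points, one for each conjugate of $\chi$. The group $\Delta$ permutes these $r$ points transitively and preserves $X_W$. Hence all of them lie on $X_W$, and $r=2$.

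Write the second conjugate of $\chi$ as $\chi^a$, so that $a^2\equiv1\pmod q$. Then $Z_W=\ker\chi^{a-1}$, and Lemma \ref{le:image}(A) gives
$$\deg L_X\geq\gcd(a-1,q)\cdot\frac{|B|}{q}.$$
If $\gcd(a-1,q)\geq2$ this implies \eqref{eq:goal} with $n=q$, because $c_{k'}(q)\leq r=2$. If $\gcd(a-1,q)=1$, then $q$ is odd and $a\equiv-1\pmod q$. In that case $\zeta_q+\zeta_q^{-1}\in k'$, so $c_{k'}(q)=1$ and \eqref{eq:goal} holds with $n=q$ as well.
\end{proof}

\section{The sextic and the septic}
\label{sec:septic}
\begin{theorem}
\label{th:septic}
Let $\Chr k=0$. Then $\kappa_k(S_6)=24$ and $\kappa_k(S_7)=120$. If $k$ is algebraically closed we have the following values:
$$\begin{array}{c|ccccccc}
G&A_5&S_5&A_6&S_6&\PSL_2(\FFF_7)&A_7&S_7\\ \hline
\kappa_k(G)&2&4&12&24&4&60&120
\end{array}$$
\end{theorem}

\begin{rem}
The upper bounds come from classical constructions: the trinomial form, the icosahedron \cite{KlIko} and Klein's quartic curve \cite{Kl7}. The point of the theorem is that they cannot be improved. It concerns the total degree of the extension. It gives no lower bound for the resolvent degree, where towers of unbounded degree are allowed; see \cite{RS} for recent upper bounds on that invariant.
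\end{rem}

All lower bounds in the theorem follow from one statement.

\begin{prop}
\label{pr:ratio}
Let $k$ be algebraically closed of characteristic zero and let $(H,C,L)$ be a polarized curve for $S_7$. Then $|H|\leq42\deg L$. If $7$ does not divide $|H|$, then $|H|\leq30\deg L$.
\end{prop}

Until the end of its proof $k$ is algebraically closed of characteristic zero. Let $g$ and $g_0$ be the genera of $C$ and $C/H$. The \emph{signature} $(e_1,\dotsc,e_t)$ lists the orders of the stabilizers over the branch points of $C\to C/H$, and $e$ denotes their least common multiple. The stabilizers are cyclic, so each $e_i$ is the order of an element of $H$. The Riemann--Hurwitz formula reads
$$g=1+\frac{|H|}{2}\,\mu,\qquad\text{where}\quad\mu:=2g_0-2+\sum_{i=1}^t\Big(1-\frac1{e_i}\Big).$$
We also use Castelnuovo's bound \cite[III.2]{ACGH}. It says that an irreducible curve of degree $d$ in $\PPP^s$, $s\geq2$, which lies in no hyperplane has geometric genus at most
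$$\pi(d,s):=\sum_{i\geq1}\max\{0,\ d-1-i(s-1)\}.$$
This function is non-decreasing in $d$ and non-increasing in $s$. The following data can be found in \cite{Atlas}. Here $r_0$ is the least dimension greater than one of an irreducible representation.
$$\begin{array}{c|c|l|c}
H&|H|&\text{orders of elements}\neq1&r_0\\ \hline
A_6&360&2,3,4,5&5\\
S_6&720&2,3,4,5,6&5\\
\PSL_2(\FFF_7)&168&2,3,4,7&3\\
A_7&2520&2,3,4,5,6,7&6\\
S_7&5040&2,3,4,5,6,7,10,12&6\\
\PSL_2(\FFF_{11})&660&2,3,5,6,11&5
\end{array}$$
The irreducible representations of $S_7$ of dimension $6$ are the standard representation and its twist by the sign. The next dimension is $14$.

\begin{lem}
\label{le:reduce}
Let $(H,C,L)$ be a polarized curve such that $|H|/\deg L$ is larger than the order of every element of $H$. Let $W\subseteq H^0(C,L)$ be an irreducible subrepresentation and $r=\dim W$.
\begin{enumerate}
\item We have $r\geq2$.
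\item Let $H$ be one of the six groups in the table. Then the normalization of $C_W$ with the pull-back of $\OO(1)$ is a polarized curve with the same group $H$. Its degree $d$ and its genus $g$ satisfy $d\leq\deg L$ and $2\leq g\leq\pi(d,r-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(A) If $r=1$, the zero divisor of a generator of $W$ contains an orbit $Hx$. Then $|H|/\deg L\leq|H_x|$. As $H_x$ is cyclic this contradicts the assumption.

(B) The commutator subgroup $S$ of $H$ is simple and is contained in every nontrivial normal subgroup. If $Z_W$ were nontrivial, the perfect group $S$ would act on $W$ by scalars, hence trivially, and $r$ would be $1$. So $Z_W$ is trivial and Lemma \ref{le:image}(A) applies. The group $S$ is not solvable and is not a subgroup of $\PGL_2(k)$, which excludes $g=1$ and $g=0$. The upper bound for $g$ is Castelnuovo's.
\end{proof}

\begin{lem}
\label{le:sign}
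Assume that $\mu>0$.
\begin{enumerate}
\item If all $e_i\leq6$, then $\mu\geq\frac1{20}$.
\item If all $e_i\in\{2,3,4,5,6,7,10,12\}$ and $e>42$, then either $\mu\geq\frac{23}{84}$, or else $e\in\{60,70\}$ and $\mu\geq\frac{11}{70}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $g_0\geq1$ or $t\geq5$, then $\mu\geq\frac12$. If $g_0=0$ and $t=4$, then $\mu\geq\frac3{10}$, except for the signatures $(2,2,2,3)$ and $(2,2,2,4)$. These have $\mu\geq\frac16$ and $e\leq6$. So we may assume that $g_0=0$ and that the signature is $(a,b,c)$ with $a\leq b\leq c$. Then $\mu=1-\frac1a-\frac1b-\frac1c$.

(A) If $a=2$, then $b\geq4$ and $c\geq5$, so $\mu\geq\frac1{20}$. If $a\geq3$, then $c\geq4$, so $\mu\geq\frac1{12}$.

(B) The triples with $0<\mu<\frac{23}{84}$ are among
\begin{gather*}
(2,3,c),\ (2,4,c),\ (2,5,c),\ (2,6,c),\ (2,7,7),\ (2,7,10),\\
(3,3,c),\ (3,4,4),\ (3,4,5),\ (3,4,6),\ (3,5,5),\ (4,4,4).
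\end{gather*}
Of these only $(2,5,7)$, $(2,5,12)$, $(2,7,10)$ and $(3,4,5)$ have $e>42$. Their values of $e$ are $70,60,70,60$, and their values of $\mu$ are $\frac{11}{70},\frac{13}{60},\frac9{35},\frac{13}{60}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ratio}]
Put $d:=\deg L$ and suppose that the asserted inequality fails. Let $W\subseteq H^0(C,L)$ be irreducible of dimension $r$. The elements of $S_7$ have order at most $12$, so $r\geq2$ by Lemma \ref{le:reduce}(A).

First let $|H|$ be prime to $7$, so that $|H|/d>30$. The exponent of $H$ divides $60$. By Lemma \ref{le:div} the number $|H|/d$ is of the form $e/j$ with a positive integer $j$. Hence $e=60$ and $d=|H|/60$, and $H$ contains elements of orders $3$, $4$ and $5$. In particular $H$ contains a $5$-cycle and has an orbit of length $5$ or $6$.

If the length is $6$, then $H$ is $2$-transitive of degree $6$. It is therefore one of $\PSL_2(\FFF_5)\simeq A_5$, $\PGL_2(\FFF_5)\simeq S_5$, $A_6$ and $S_6$, see \cite{DM}. If the length is $5$, then $H\subseteq S_5\times S_2$. Its image in $S_5$ has order divisible by $15$ and so contains $A_5$. Taking commutators we see that $A_5\subseteq H$. The groups $A_5$ and $A_5\times S_2$ have no element of order $4$. Up to isomorphism the following possibilities remain.
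\begin{itemize}
\item $H=S_5$ or $H=S_5\times S_2$, with $d=2$ or $d=4$ respectively. Here $r\geq4$, and in the second case $S_2\subseteq Z_W$ by Schur's lemma. Lemma \ref{le:image} gives $d\geq3$ or $d\geq6$ respectively, a contradiction.
\item $H=A_6$ with $d=6$, or $H=S_6$ with $d=12$. Here $r\geq5$. The curve of Lemma \ref{le:reduce}(B) has genus at most $\pi(6,4)=2$ or $\pi(12,4)=15$ respectively. By Lemma \ref{le:sign}(A) its genus is at least $1+|H|/40$, which is $10$ or $19$. This is again a contradiction.
\end{itemize}

Now let $7$ divide $|H|$, so that $|H|/d>42$. Then $H$ is transitive of degree $7$ and has order greater than $42$. Hence it is $\PSL_2(\FFF_7)$, $A_7$ or $S_7$, see \cite{DM}. We replace $(H,C,L)$ by the polarized curve of Lemma \ref{le:reduce}(B), and let $d$, $g$, $e$ and $\mu$ refer to the new curve. We still have $|H|/d>42$ and $W\subseteq H^0(C,L)$.

If $H=\PSL_2(\FFF_7)$, then $d\leq3$ and $2\leq g\leq\pi(3,2)=1$, which is absurd. If $H=S_7$ and $r=6$, then the subgroup $S_5$ fixing two letters acts by a character on a two-dimensional subspace of $W$. Lemma \ref{le:image}(C) gives $d\geq120=|H|/42$, a contradiction. So we are left with $H=A_7$ and $r\geq6$, or $H=S_7$ and $r\geq14$.

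Lemma \ref{le:div} shows that $e>42$, so Lemma \ref{le:sign}(B) applies. It also shows that $d$ is a multiple of $|H|/420$, whence $d\leq9|H|/420$. If $e\in\{60,70\}$ it gives $d=|H|/e\leq|H|/60$. We obtain the following bounds.
$$\begin{array}{c|c|c|c|c}
H&\mu\geq&d\leq&g\geq&g\leq\\ \hline
A_7&23/84&54&346&\pi(54,5)=325\\
A_7&11/70&42&199&\pi(42,5)=190\\
S_7&23/84&108&691&\pi(108,13)=424\\
S_7&11/70&84&397&\pi(84,13)=246
\end{array}$$
Each row is contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:septic}]
Let $k$ be algebraically closed. By Theorem \ref{th:formula} and Proposition \ref{pr:ratio} we have $\kappa_k(G)\geq|G|/30$ for $G\subseteq S_6$ and $\kappa_k(G)\geq|G|/42$ for $G\subseteq S_7$. The group $A_5\subset\GL_3(k)$ acts faithfully on a smooth conic. The group $\PSL_2(\FFF_7)\subset\GL_3(k)$ acts faithfully on Klein's quartic $x^3y+y^3z+z^3x=0$. With the bundle $\OO(1)$ these curves have weight $|G|/30$ for every $G\supseteq A_5$, and $|G|/42$ for every $G\supseteq\PSL_2(\FFF_7)$, respectively. Since $\PSL_2(\FFF_7)\subset A_7$, this proves the table.

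Now let $k$ be any field of characteristic zero and $n\in\{6,7\}$. Remark \ref{rem:ext} gives $\kappa_k(S_n)\geq(n-2)!$. For the converse let $C\subset\PPP^{n-1}$ be defined by the vanishing of the power sums of degrees $1,\dotsc,n-2$. The coordinates of a geometric point of $C$ are the roots of a polynomial $x^n+ax+b$ with $(a,b)\neq(0,0)$. Such a polynomial has at least $n-1$ distinct roots. By Vandermonde's determinant the Jacobian matrix of the equations has rank $n-2$. Thus $C$ is a smooth complete intersection curve of degree $(n-2)!$, and in particular it is connected. A $3$-cycle does not fix the point $(1:\zeta_n:\dotsb:\zeta_n^{n-1})$ of $C$. So the kernel of the action of $S_n$ does not contain $A_n$ and is trivial. Hence $(S_n,C,\OO(1))$ is a polarized curve of weight $(n-2)!$.
\end{proof}

\begin{rem}
The equality $\kappa_{\mathbb C}(S_n)=(n-2)!$ does not hold for all $n$. By the table it fails for $n=5$. It also fails for $n=19$: the group $S_{19}$ has a cyclic subgroup of order $3\cdot4\cdot5\cdot7=420$, so $\kappa_{\mathbb C}(S_{19})\leq19!/420<17!$.
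\end{rem}

\section{Further non-abelian groups}
\label{sec:further}
In this section $k$ is algebraically closed of characteristic zero.

\begin{prop}
$\kappa_k(\PSL_2(\FFF_{11}))=20$.
\end{prop}

\begin{proof}
Put $G:=\PSL_2(\FFF_{11})$. Klein \cite{Kl11} constructed a model of degree $20$ of the modular curve $X(11)$ in $\PPP^4$, on which $G$ acts faithfully through a linear representation of dimension $5$; see also \cite{Do}. Hence $\kappa_k(G)\leq20$.

Suppose that $(H,C,L)$ has weight less than $20$. This means $|H|/d>33$, where $d=\deg L$. By \cite{Atlas} the proper subgroups of $G$ of order greater than $33$ are isomorphic to $A_5$ or to the non-abelian group of order $55$. The first is excluded by Proposition \ref{pr:ratio}. For the second we get $d=1$ and hence $C\simeq\PPP^1$, on which this group has no faithful action.

So $H=G$, and we pass to the curve of Lemma \ref{le:reduce}(B). It has $d\leq19$ and $2\leq g\leq\pi(19,4)=45$, whence $0<\mu\leq\frac2{15}$. As in the proof of Lemma \ref{le:sign} this forces $g_0=0$ and $t=3$. The signature is then one of $(2,3,11)$, $(2,5,5)$, $(2,5,6)$ and $(3,3,5)$. Lemma \ref{le:div} requires $e>33$. This leaves only $(2,3,11)$, for which $g=26$ and $d=10$. But $\pi(10,4)=9$, a contradiction.
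\end{proof}

By Theorem \ref{th:abelian}, the least degree for an abelian group over $k$ is attained by a natural irrationality. This is no longer so for metabelian groups, even of odd order.

\begin{exa}
Let $p$ and $\ell$ be distinct odd primes. Let $A\subset\GL_\ell(k)$ be the group of diagonal matrices of determinant one whose entries are $p$-th roots of unity. Let $G$ be generated by $A$ and the cyclic permutation of the coordinates. Then $|G|=p^{\ell-1}\ell$, the group $G$ contains no nontrivial scalars, and its nontrivial elements have order $p$ or $\ell$.

Consider the curve in $\PPP^{\ell-1}$ given by $x_j^p=s-\zeta_\ell^{\,j}t$, where $j\in\ZZZ/\ell\ZZZ$ and $(s:t)\in\PPP^1$. It is $G$-stable, irreducible by Kummer theory, and contained in no hyperplane. It is a smooth complete intersection of $\ell-2$ hypersurfaces of degree $p$. So it gives a polarized curve of weight $p^{\ell-2}$. By Lemma \ref{le:div} every polarized curve for $G$ has weight at least $|G|/(p\ell)$. Hence
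$$\kappa_k(G)=p^{\ell-2}=\frac{|G|}{p\ell}.$$
On the other hand, a group of odd order and essential dimension one is cyclic \cite[Theorem 6.2]{BR}. A natural irrationality which reduces $\tau$ to one parameter therefore has degree at least $|G|/\max\{p,\ell\}$.
\end{exa}

\end{document}
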